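\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Uq}{\mathcal{U}_q(\hat{\mathfrak{g}})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Finiteness of the Fusion Product for Quantum Affinizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that the fusion product of two simple integrable modules of a quantum affinization is a sum, possibly infinite, of simple modules. We prove that the sum is finite whenever, for all adjacent nodes $i,j$, one of the Cartan entries $C_{i,j}$, $C_{j,i}$ divides the other. This covers all symmetric and all affine Cartan matrices. No weaker condition on the edges suffices: for every other pair of entries we construct a diagram, all of whose edges carry that pair, and two fundamental modules whose product has infinitely many constituents. The proof rests on a mirror symmetry of the fusion multiplicities, valid in all symmetrizable types, and on a $T$-system for Kirillov-Reshetikhin modules, which we establish under the same divisibility condition.
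\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $q$ is a nonzero complex number of infinite multiplicative order.

The loop presentation of quantum affine algebras \cite{Dr} makes sense for any symmetrizable generalized Cartan matrix $C$ \cite{J,Na1}, and defines the quantum affinization $\Uq$. In \cite{H1} Hernandez classified the simple integrable highest weight modules of $\Uq$ and extended to them the $q$-characters of Frenkel-Reshetikhin \cite{FR}. Multiplication of $q$-characters defines a product $*$, and \cite[Theorem 6.2]{H1} states that for simple integrable $L,L'$ we have
\begin{equation}\label{fus}
L*L'=\sum_{L''}Q_{L,L'}(L'')\,L''\quad\text{with }Q_{L,L'}(L'')\geq 0 .
\end{equation}
Outside finite type these modules are in general infinite dimensional, and the sum may be infinite. For the underlying Kac-Moody algebra, the analogous sum is typically infinite.

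Hernandez proved in \cite[Theorem 5.27]{H2} that (\ref{fus}) is finite under a restriction on $C$ which admits the finite types and most affine types. The same paper extends the $T$-systems of \cite{Na2,H3} to the matrices such that $C_{i,j}<-1$ implies $r_i=-C_{j,i}=1$, where the $r_i$ symmetrize $C$. These matrices are called tamely laced in \cite{KNS}. More recently, tensor products with multiplicative $q$-characters were constructed by Laurie \cite{La} in toroidal types and by Negu\c{t} \cite{Ne3} in general, and Hernandez-Zhang \cite{HZ} proved a finite length theorem for shifted quantum affine algebras. To our knowledge, for the algebras of \cite{H1} the finiteness of (\ref{fus}) has remained open as soon as $C_{i,j},C_{j,i}\leq -2$ for some $i,j$, and no example of an infinite sum was known. One cannot settle the question by counting dominant monomials: already in type $A_1^{(1)}$, a product of two fundamental $q$-characters has infinitely many of them (section \ref{ex}).

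Consider the condition
\begin{equation}\tag{D}\label{D}
\text{for all adjacent $i,j$, one of $C_{i,j}$, $C_{j,i}$ divides the other.}
\end{equation}
It holds for every symmetric matrix, every affine matrix and every tamely laced matrix. (It also occurs in the study of deformed Cartan matrices \cite{FuM}.) We obtain the following results.

\begin{itemize}
\item Under (\ref{D}), the sum (\ref{fus}) is always finite (theorem \ref{finite}), and the Kirillov-Reshetikhin modules satisfy an explicit $T$-system (theorem \ref{tsys}).
\item Finiteness is false for general symmetrizable $C$. Every pair $(C_{i,j},C_{j,i})$ excluded by (\ref{D}) gives a counterexample in which all edges carry this pair (theorem \ref{infinite}).
\item For every symmetrizable $C$, the multiplicities in (\ref{fus}) are invariant under inversion of all spectral parameters (theorem \ref{mirror}).
\end{itemize}

So (\ref{D}) is the weakest condition on the types of edges which guarantees finiteness. We do not claim that every matrix violating (\ref{D}) gives an infinite sum. In particular we leave open the rank two matrices which violate it.

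The plan is the following. Section \ref{bck} fixes notation. In section \ref{bim} we realize simple modules as coinvariants of bimodules over a shuffle algebra. In section \ref{mir} we compare left and right coinvariants and get the mirror symmetry. It bounds from above the mean spectral parameter of the roots which lead to a constituent of $L*L'$. In section \ref{str} we bound this mean from below. In section \ref{fin} the two bounds give the $T$-system, which in turn forces the mean to tend to infinity with the depth. This proves finiteness. Section \ref{cex} contains the counterexamples and an example.

\section{Background}\label{bck}

\subsection{Cartan matrix}
Let $C=(C_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite and totally ordered. Let $r_i$ be positive integers such that $B_{i,j}=r_iC_{i,j}$ is symmetric, and put $q_i=q^{r_i}$. We write $Q^+=\sum_i\NN\alpha_i$, and $|\alpha|$ for the height of $\alpha\in Q^+$.

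Nodes $i,j$ are adjacent if $B_{i,j}<0$. In this case we put $\beta=-B_{i,j}$ and $\ell=\mathrm{lcm}(r_i,r_j)$, so that $\ell$ divides $\beta$. As $C_{j,i}/C_{i,j}=r_i/r_j$, condition (\ref{D}) is equivalent to
\begin{equation}\label{lcm}
\ell<r_i+r_j\quad\text{for all adjacent }i,j .
\end{equation}
We do not assume (\ref{D}) before section \ref{str}, and we never assume that the quantized Cartan matrix is invertible.

\subsection{Quantum affinization}
Let $\Uq$ be the algebra of \cite[Definition 3.1]{H1}. For a Laurent polynomial $p=\sum p_rz^r$ put
$$e_i[p]=(q_i-q_i^{-1})\sum_r p_rx^+_{i,r},\qquad f_i[p]=\sum_r p_rx^-_{i,r}.$$
Put $\phi_i^\pm(z)=\sum_{m\geq0}\phi^\pm_{i,\pm m}z^{\mp m}$ (our $z$ is inverse to that of \cite{H1}), and
$$g_{i,j}(z,w)=\frac{q^{-B_{i,j}}z-w}{z-q^{-B_{i,j}}w}.$$
With $g_{i,j}$ expanded in $z^{\mp1}$, the defining relations include
\begin{gather}
\phi_i^\pm(z)f_j[p]=f_j[g_{i,j}(z,\cdot)p]\phi_i^\pm(z),\qquad
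\phi_i^\pm(z)e_j[g_{i,j}(z,\cdot)p]=e_j[p]\phi_i^\pm(z),\label{relphi}\\
[e_i[p],f_j[p']]=\delta_{i,j}\times\text{constant term of }pp'(\phi_i^+-\phi_i^-).\label{relef}
\end{gather}
For $i\in I$ and $r\in\ZZ$ there is a derivation $\pi_{i,r}$ of $\Uq$ which kills the Cartan generators and sends $x^\pm_{j,s}$ to $\mp\delta_{i,j}x^\pm_{j,s+r}$. Indeed, it multiplies each defining relation, written with currents, by a Laurent polynomial.

\subsection{Simple modules}
Let $Y_{i,a}$ ($a\in\CC^*$) be the $I$-tuple of rational functions whose $i$-th entry is $(q_iz-a)/(z-aq_i)$ and whose other entries are $1$. It has a pole at $aq_i$ and a zero at $aq_i^{-1}$. The $Y_{i,a}$ freely generate an abelian group $\MM$, whose elements are determined by their zeros and poles. A product of $Y_{i,a}$'s with nonnegative exponents is called dominant. We put
$$A_{i,a}^{-1}=(g_{j,i}(z,a))_{j\in I}=Y_{i,aq_i^{-1}}^{-1}Y_{i,aq_i}^{-1}\prod_{j\neq i}\ \prod_{s=0}^{-C_{j,i}-1}Y_{j,aq_j^{C_{j,i}+1+2s}}.$$
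(The shifts by powers of $q_j$ are dictated by (\ref{relphi}). The formula in \cite{H1} has powers of $q$.)

Let $X=I\times\CC^*$, and let $\NN X$ be the set of finitely supported functions $v:X\to\NN$. Finite subsets of $X$ are viewed as elements of $\NN X$. We put
$$\alpha(v)=\sum v(i,a)\alpha_i,\qquad |v|=|\alpha(v)|,\qquad A^{-v}=\prod A_{i,a}^{-v(i,a)}.$$

Let $\psi\in\MM$, and let $\lambda$ be a weight such that $\lambda(\alpha_i^\vee)$ is the degree of $\psi$ in the $Y_{i,a}$ for each $i$. There is a simple module $L(\lambda,\psi)$ generated by a vector $\xi_0$ of weight $\lambda$, killed by all $e_i[p]$, on which $\phi_i^\pm(z)$ acts by the expansion of $\psi_i(z)$. It is spanned by the vectors $f_{i_1}[p_1]\cdots f_{i_k}[p_k]\xi_0$, and it is integrable if and only if $\psi$ is dominant \cite[Theorems 3.2 and 4.9]{H1}. A change of $\lambda$ only shifts the weights. So we write $L(\psi)$, and $L(\psi)_\alpha$ for the space of weight $\lambda-\alpha$.

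\subsection{Refined characters}
For $\alpha=\sum n_i\alpha_i\in Q^+$, let $P_\alpha$ be the ring of Laurent polynomials in $n_i$ variables $z_{i,a}$ of each color $i$. Let $\Sg_\alpha=\prod_i\Sg_{n_i}$ and $\Lambda_\alpha=P_\alpha^{\Sg_\alpha}$. The ring $\Lambda_\alpha$ is generated by the power sums $\pi_{i,r}=\sum_az_{i,a}^r$ ($r\in\ZZ$), and its maximal ideals are the $v\in\NN X$ with $\alpha(v)=\alpha$. If $V=\bigoplus V_\alpha$ and each $V_\alpha$ is a finite dimensional $\Lambda_\alpha$-module, we denote by $V_v$ the generalized eigenspaces and put $\ch V=\sum_v\dim(V_v)\,y^v$. We also put
$$\gamma_i(z)=\prod_{j,a}g_{i,j}(z,z_{j,a}),\qquad \Res F=\sum_{a\in\CC^*}\operatorname*{res}_{z=a}F(z)\frac{dz}{z}.$$
The next lemma is known (compare \cite{Ne2}).

\begin{lem}\label{lambda}
The derivations $\pi_{i,r}$ make $L(\psi)_\alpha$ a finite dimensional $\Lambda_\alpha$-module. On this space the $\phi_i^\pm(z)$ are the expansions of $\phi_i(z)=\psi_i(z)\gamma_i(z)$, and $e_i[p]$ depends only on the class of $p$ modulo some nonzero polynomial.
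\end{lem}

\begin{proof}
The $\pi_{i,r}$ act on the Verma module and kill its generator. If $N$ is the maximal proper submodule, then $N+\pi_{i,r}N$ is a proper submodule, so they act on $L(\psi)$. The space $L(\psi)_\alpha$ is a quotient of a sum of copies of $P_\alpha$, one for each word $i_1\cdots i_k$, on which they act as power sums. This gives the $\Lambda_\alpha$-action, and (\ref{relphi}) gives the action of $\phi_i^\pm$.

We show by induction on $h$ that there is a polynomial $Q\neq0$ such that all $e_i[Qp]$ and $f_i[Qp]$ vanish between spaces of height $\leq h$. This implies that these spaces are finite dimensional. Take $Q$ for $h-1$, and multiply it by the denominators of the $\phi_i(z)$ in height $h-1$. For $\xi$ of height $h-1$, the vector
$$e_i[p']f_j[p]\xi=f_j[p]e_i[p']\xi+\delta_{i,j}\Res(pp'\phi_i\xi)$$
vanishes if $Q$ divides $p$ or $p'$. We conclude because, by simplicity, a vector of positive height killed by all $e_i[p']$ is zero.
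\end{proof}

Put $\chi(\psi)=\ch L(\psi)$. The $q$-character of $L(\lambda,\psi)$ is obtained by replacing $y^v$ with the $l$-weight $(\lambda-\alpha(v),\psi A^{-v})$. Each $\chi(\psi)$ has constant term $1$. So for $\psi^1,\dots,\psi^k\in\MM$ there are unique integers $N^v=N^v(\psi^1,\dots,\psi^k)$, finitely many nonzero in each height, such that
\begin{equation}\label{defN}
\chi(\psi^1)\cdots\chi(\psi^k)=\sum_vN^v\,y^v\chi(\psi^1\cdots\psi^kA^{-v}).
\end{equation}
In this notation the fusion product is
\begin{equation}\label{star}
L(\lambda,\psi)*L(\lambda',\psi')=\sum_vN^v(\psi,\psi')\,L(\lambda+\lambda'-\alpha(v),\psi\psi'A^{-v}).
\end{equation}

\section{Simple modules and shuffle bimodules}\label{bim}

Negu\c{t} \cite{Ne2} described $L(\psi)$ and its generalized eigenspaces as quotients of a shuffle algebra by residue conditions. Here we give a variant in which left and right play the same role (theorem \ref{real}), and then we localize it.

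\subsection{Statement}
We use the shuffle algebra of \cite{FO,En}. For a variable $z$ of color $i$ and a variable $w$ of color $j$, put
$$\zeta(z,w)=\begin{cases}(z-q^{-B_{i,i}}w)/(z-w)&\text{if }i=j,\\ \pm(z-q^{-B_{i,j}}w)&\text{if $i,j$ are adjacent ($+$ if $i<j$, $-$ if $i>j$)},\\ 1&\text{otherwise.}\end{cases}$$
Then $g_{i,j}(z,w)=\zeta(w,z)/\zeta(z,w)$. Color-symmetric rational functions form an associative algebra for the product
$$(F\star G)(Z)=\sum_{Z=Z'\sqcup Z''}F(Z')G(Z'')\prod_{z'\in Z',\,z''\in Z''}\zeta(z'',z').$$
Let $S$ (resp. $\tilde S$) be the subalgebra generated by the Laurent polynomials (resp. rational functions) in one variable of any color, and let $S_+$ be the augmentation ideal of $S$. Each $S_\alpha$ is an ideal of $\Lambda_\alpha$, homogeneous for the total degree. The elements of $\tilde S_\alpha$ are the $F/\prod Q(z_{i,a})$, with $F\in S_\alpha$ and $Q$ a nonzero polynomial. We have
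\begin{equation}\label{sat}
\tilde S_\alpha\cap\Lambda_\alpha=S_\alpha .
\end{equation}
Indeed, let $F\in\Lambda_\alpha$ with $F\prod Q(z_{i,a})\in S_\alpha$. The top degree term of $\prod Q(z_{i,a})$ is a unit, so the top degree term of $F$ is in $S_\alpha$. Subtract it and repeat.

For $\psi\in\MM$ write $\psi F=F\prod\psi_i(z_{i,a})$. Define the $S$-bimodule
$$\BB(\psi)=(\psi S)\star S\subset\tilde S,\qquad F\cdot b\cdot G=(\psi F)\star b\star G .$$
For any $S$-bimodule $E$ put $E^r=E/ES_+$ and $E^l=E/S_+E$.

\begin{thm}\label{real}
For all $\alpha$, the $\Lambda_\alpha$-modules $\BB(\psi)^r_\alpha$ and $L(\psi)_\alpha$ are isomorphic.
\end{thm}

\subsection{Proof of theorem \ref{real}}
Let $L=L(\psi)$. We regard $\Theta\in L\otimes\tilde S$ as a family of $L$-valued functions $\Theta(Z)$, where $Z$ is a finite set of colored variables. Let $S$ act on the right by $\star$. This action commutes with the operators
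$$(\hat f_j[p']\Theta)(Z)=f_j[p']\Theta(Z)+\sum_{w\in Z\text{ of color }j}p'(w)\phi_j(w)\Theta(Z\setminus w)\prod_{w'\in Z\setminus w}\zeta(w',w).$$
Let $E$ be the subspace generated from $\xi_0\otimes1$ by these operators and the right action. It is stable under the $\pi_{i,r}\otimes1+1\otimes\pi_{i,r}$. We claim that every $\Theta\in E$ satisfies
\begin{equation}\label{rescond}
\Res\Big(\frac{p(z)\,\Theta(Z\sqcup z)}{\prod_{w\in Z}\zeta(w,z)}\Big)=e_i[p]\Theta(Z)
\end{equation}
for all $p$, all $Z$, and $z$ of any color $i$. Here the variables of $Z$ are indeterminates, and residues are taken at points of $\CC^*$ only. Both sides depend only on finitely many jets of $p$ at points of $\CC^*$. So (\ref{rescond}) extends to rational $p$, depending on parameters, which are regular at all points of $\CC^*$.

The vector $\xi_0\otimes 1$ satisfies (\ref{rescond}). Right multiplication by a Laurent polynomial $p'(w)$ preserves (\ref{rescond}): the term $w=z$ has no residue, and in the other terms $\zeta(w,z)$ cancels. For $\hat f_j[p']\Theta$, the left side of (\ref{rescond}) has three kinds of terms.
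\begin{itemize}
\item The first term gives $f_j[p']e_i[p]\Theta(Z)$.
\item The term $w=z$ gives $\delta_{i,j}\Res(pp'\phi_i)\Theta(Z)=[e_i[p],f_j[p']]\Theta(Z)$.
\item A term $w\in Z$ gives $p'(w)\prod_{w'\in Z\setminus w}\zeta(w',w)$ times
$$\phi_j(w)e_i[g_{j,i}(w,\cdot)p]\Theta(Z\setminus w)=e_i[p]\phi_j(w)\Theta(Z\setminus w).$$
\end{itemize}
Their sum is $e_i[p](\hat f_j[p']\Theta)(Z)$, which proves the claim.

Taking the coefficient of $\xi_0$ gives a surjection $E\to\BB(\psi)$. Suppose that $\Theta\neq0$ is in its kernel, and consider a nonzero component of $\Theta$ in $L_\alpha\otimes\tilde S$ with $|\alpha|$ minimal. Then $\alpha\neq0$, and by (\ref{rescond}) this component is killed by all $e_i[p]$. This contradicts simplicity. So $E\simeq\BB(\psi)$.

The map $E\to L$, $\Theta\mapsto\Theta(\emptyset)$, is surjective and kills $ES_+$. Let $\Theta\neq0$ be in its kernel and of total degree $\alpha\in Q^+$. Consider a nonzero component $\Theta_\eta\in L\otimes\tilde S_\eta$ with $|\eta|$ minimal, so that $0\neq\eta\leq\alpha$. By (\ref{rescond}) it has no pole, and by (\ref{sat}) we can write $\Theta_\eta=\sum\xi_s\otimes F_s$ with $F_s\in S_\eta$. Choose homogeneous $\Theta^s\in E$ with $\Theta^s(\emptyset)=\xi_s$. Subtracting $\sum\Theta^sF_s$ from $\Theta$ removes $\Theta_\eta$, and otherwise only changes components $\Theta_{\eta'}$ with $\eta<\eta'\leq\alpha$. After finitely many steps we get $\Theta\in ES_+$. So $E^r\simeq L$. Both maps commute with the $\pi_{i,r}$. \qed

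\subsection{Localization}\label{locsec}
Let $\Gamma$ be the quiver with vertex set $X$ and one arrow $(i,a)\to(j,aq^{-B_{i,j}})$ whenever $B_{i,j}\neq0$, including $j=i$. For $\psi\in\MM$ let $o(i,a)\in\ZZ$ be the order of vanishing of $\psi_i$ at $a$.

For $v\in\NN X$, take a set $\Omega$ with $v(x)$ elements over each $x\in X$. Let $R_v=\CC[t_a]_{a\in\Omega}$ and $\Sg_v=\prod_x\Sg_{v(x)}$. For $a\neq b$ in $\Omega$ put
$$\kappa(a,b)=\begin{cases}t_b-t_a&\text{if an arrow goes from the vertex of $a$ to that of $b$},\\ (t_b-t_a)^{-1}&\text{if $a,b$ lie over the same vertex},\\1&\text{otherwise.}\end{cases}$$
For a total order $<$ on $\Omega$ and an initial segment $J$ of it, put
$$G_{<,J}=\prod_{a\in J}t_a^{o(a)}\prod_{a<b}\kappa(a,b).$$
Let $\JJ_v$ be the $R_v$-module generated by all $G_{<,J}$, and $\JJ'_v$ the submodule generated by those with $J\neq\Omega$.

\begin{lem}\label{loc}
We have $\dim L(\psi)_v=\dim(\JJ_v/\JJ'_v)^{\Sg_v}$. Moreover:

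i) this number depends only on $v$ and on the restrictions of $\Gamma$ and $o$ to the support of $v$;

ii) it is zero unless every vertex of the support is reached from a pole of $\psi$ by an oriented path inside the support;

iii) it equals $\dim L(\psi)_{v'}\dim L(\psi)_{v''}$ if $v=v'+v''$, where the supports of $v'$ and $v''$ are disjoint and joined by no arrow.
\end{lem}

\begin{proof}
We first check i)--iii) for $\JJ_v/\JJ_v'$. Point i) is clear. In ii), let $U\neq\emptyset$ be the part of $\Omega$ which is not reached. Given $(<,J)$, move $U$ to the end of the order and replace $J$ by $J\setminus U$. The new generator is in $\JJ'_v$. It divides $G_{<,J}$, because $o\geq0$ on $U$ and no arrow enters $U$ from $\Omega\setminus U$. So $\JJ_v=\JJ'_v$. In iii), the generators for $v$ are exactly the products of a generator for $v'$ and one for $v''$. So $\JJ_v/\JJ'_v$ is the tensor product of the two quotients.

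Now let $\JJ$ be the $P_\alpha$-module generated by the $\prod_{a\in J}\psi(z_a)\prod_{a<b}\zeta(z_b,z_a)$, where $<$ orders the variables and $\psi(z_a)=\psi_i(z_a)$ for $z_a$ of color $i$. Define $\JJ'\subset\JJ$ as above. By definition of $\star$, we have $\BB(\psi)^r_\alpha=(\JJ/\JJ')^{\Sg_\alpha}$. At a point $(x_a)$ above $v$, put $z_a=x_a(1+t_a)$. The generators of $\JJ$ become the $G_{<,J}$ up to local units. By ii), $\JJ/\JJ'$ has finite support. Hence the graded module $\JJ_v/\JJ'_v$ has finite length at the origin, and so it equals its localization there. The stabilizer of $(x_a)$ is $\Sg_v$, and we conclude with theorem \ref{real}.
\end{proof}

\noindent Remark: for $\BB(\psi)^r$ in place of $L(\psi)$, this proof works over any algebraically closed extension of $\CC$.

An oriented path $x_1\to\cdots\to x_m$ of distinct vertices is called induced if $\Gamma$ has no other arrow between its vertices.

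\begin{lem}\label{path}
Let $v=\{x_1,\dots,x_m\}$ be an induced path. If the restriction of $o$ to $v$ is $-\delta_{x_1}$, then $\dim L(\psi)_v=1$. If it is $\delta_{x_m}-\delta_{x_1}$, then $L(\psi)_v=0$.
\end{lem}

\begin{proof}
Add a vertex $x_0$ with $t_0=0$ and an arrow $x_0\to x_1$. In the second case also add an arrow $x_m\to x_0$. A pair $(<,J)$ amounts to an order on $x_0,\dots,x_m$, with $J=\{x\mid x<x_0\}$. Up to sign, $t_1G_{<,J}$ is the product of the $t_b-t_a$ over the ascending arrows $x_a\to x_b$.

For $1\leq s\leq m$, the order $x_{s-1}<\cdots<x_0<x_m<\cdots<x_s$ gives $t_s-t_{s-1}\in t_1\JJ'_v$. So $t_1\JJ'_v\supset(t_1,\dots,t_m)$. In the first case exactly one order has no ascending arrow, and it has $J=\Omega$. In the second case every order has an ascending arrow.
\end{proof}

\section{Mirror symmetry of the fusion product}\label{mir}

In this section $C$ is still an arbitrary symmetrizable matrix.

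\subsection{Statement}
Define involutions by $\bar v(i,a)=v(i,a^{-1})$, $\overline{y^v}=y^{\bar v}$ and $\bar\psi(z)=\psi(1/z)^{-1}$. Then $\overline{Y_{i,a}}=Y_{i,a^{-1}}$ and $\overline{A^{-v}}=A^{-\bar v}$.

\begin{thm}\label{mirror}
For $\psi^1,\dots,\psi^k\in\MM$ we have
$$N^v(\psi^1,\dots,\psi^k)=N^{\bar v}(\bar\psi^1,\dots,\bar\psi^k)\geq0 .$$
In particular, if this number is nonzero, then $y^v$ occurs in $\prod_s\chi(\psi^s)$ and $y^{\bar v}$ occurs in $\prod_s\chi(\bar\psi^s)$.
\end{thm}

For dominant $\psi,\psi'$, positivity shows that the weights of each term of (\ref{star}) are weights of a tensor product of two integrable $\mathcal U_q(\mathfrak g)$-modules in category $\mathcal O$. So each term is integrable, and we recover \cite[Theorem 6.2]{H1}. In finite type the symmetry can be deduced from duality and the Cartan involution. Here we replace duality by the exchange of left and right coinvariants, using the identity
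\begin{equation}\label{left}
\ch\BB(\psi)^l=\overline{\chi(\bar\psi)} .
\end{equation}
To see it, note that in the proof of lemma \ref{loc} the space $S_+\BB(\psi)$ corresponds to the generators with $J\neq\emptyset$. Divide all generators by $\prod_a\psi(z_a)$ and invert all variables. The function $\zeta(1/z,1/w)$ is $\zeta(w,z)$ times a unit. So we get the generators for $\bar\psi$, with the order reversed and $J$ replaced by its complement.

\subsection{Bimodules with derivations}
For $F\in\tilde S$ and a variable $z$ of color $i$, let $\partial_iF\in\tilde S((z^{-1}))$ be the expansion at $z=\infty$ of
$$Z\mapsto F(Z\sqcup z)\Big/\prod_{w\in Z}\zeta(z,w).$$
A homogeneous element of positive height killed by all $\partial_i$ is zero. We also expand $\psi_i$ and $\gamma_i$ at $z=\infty$, where they are invertible series. From the definition of $\star$,
$$\partial_i(F\star G)=F\star\partial_iG+\partial_iF\star\gamma_iG .$$
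In particular $\partial_iS\subset S((z^{-1}))$.

\begin{defi}
A $\psi$-bimodule is a $Q^+$-graded $S$-bimodule $E$ with

i) a $\Lambda_\alpha$-module structure on each $E_\alpha$, such that the $\pi_{i,r}$ satisfy the Leibniz rule for both actions of $S$;

ii) linear maps $\partial_i:E_\alpha\to E_{\alpha-\alpha_i}((z^{-1}))$ such that, for $b\in E$ and $F\in S$,
$$\partial_i(bF)=b\,\partial_iF+(\partial_ib)(\gamma_iF),\qquad \partial_i(Fb)=F\,\partial_ib+\psi_i(z)(\partial_iF)(\gamma_ib).$$
\end{defi}

For example, $\BB(\psi)$ is a $\psi$-bimodule. By i), the operator $\gamma_i$ is multiplicative for both actions. The next lemma is a form of the fundamental theorem of Hopf modules.

\begin{lem}\label{free}
A $\psi$-bimodule is free as a right $S$-module and as a left $S$-module. In particular $E\mapsto E^r$ and $E\mapsto E^l$ are exact on $\psi$-bimodules.
\end{lem}

\begin{proof}
Let $(b_s)$ be a homogeneous lift of a homogeneous basis of $E^r$. It generates the right module $E$. Let $S_{>k}$ be the part of $S$ of height $>k$. It suffices to prove that if the $F_s$ have height $k$ and $\sum b_sF_s\in ES_{>k}$, then all $F_s$ vanish. This is clear for $k=0$. For $k>0$, apply $\partial_i$. We find that all coefficients of $\sum b_s\partial_iF_s$ lie in $ES_{>k-1}$. By induction $\partial_iF_s=0$ for all $i$, so $F_s=0$.

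For the left action, use $\partial'_i=\psi_i^{-1}\gamma_i^{-1}\partial_i$. It satisfies $\partial_i'(Fb)=(\gamma_i^{-1}F)\partial'_ib+(\gamma_i^{-1}\partial_iF)b$, so the same argument applies.
\end{proof}

\begin{lem}\label{jh}
Let $E$ be a $\psi$-bimodule such that all $E^r_\alpha$ and $E^l_\alpha$ are finite dimensional. There are $n_v\in\NN$ such that
$$\ch E^r=\sum_vn_vy^v\chi(\psi A^{-v}),\qquad \overline{\ch E^l}=\sum_vn_vy^{\bar v}\chi(\bar\psi A^{-\bar v}).$$
\end{lem}

\begin{proof}
The first identity determines the $n_v$, so we may work modulo terms of height $>h$. We use induction on $\sum_{|\alpha|\leq h}\dim E^r_\alpha$. If this is $0$, then $E$ vanishes in heights $\leq h$. Otherwise take $E_\alpha\neq0$ with $|\alpha|$ minimal, and an eigenvector $b\in E_\alpha=E_\alpha^r$ of $\Lambda_\alpha$, with eigenvalue $v$. Then $\partial_ib=0$ and
$$\partial_i(FbG)=Fb\,\partial_iG+(\psi A^{-v})_i(z)\,(\partial_iF)\,b\,(\gamma_iG).$$
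So $SbS$ is a sub-$\psi$-bimodule.

The element $1\in\BB(\psi A^{-v})$ satisfies the same formula. Consider the elements $\sum F_s\cdot1\cdot G_s$ such that $\sum F_sbG_s=0$. They form a graded subspace which is stable under the coefficients of the $\partial_i$ and is zero in degree $0$. This subspace is therefore zero. Hence $b\mapsto1$ defines a surjection of bimodules $SbS\to\BB(\psi A^{-v})$. It commutes with the $\partial_i$, and it intertwines $\pi_{i,r}$ with $\pi_{i,r}+\pi_{i,r}(v)$. So its kernel $E'$ is a $\psi$-bimodule.

By theorem \ref{real} and (\ref{left}), the subquotient $SbS/E'$ contributes one term of index $v$ to each of the two sums. We conclude by lemma \ref{free} and the induction hypothesis for $E'$ and $E/SbS$.
\end{proof}

\subsection{Proof of theorem \ref{mirror}}
By iteration it suffices to treat two factors $\psi,\psi'$. As in \cite{H1,H2} (see also \cite{Ne4}), we deform one spectral parameter and then specialize. Let $R$ be the localization of $\CC[u]$ at $u=1$, let $K$ be an algebraic closure of $\CC(u)$, and put $\psi_u(z)=\psi(z)\psi'(z/u)$. Let $\BB_R$ be the $R$-span of $(\psi_uS)\star S$. Then $E=\BB_R/(u-1)\BB_R$ is a $\psi\psi'$-bimodule. By lemma \ref{free}, the sequence
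$$0\longrightarrow\BB_R\xrightarrow{\ u-1\ }\BB_R\longrightarrow E\longrightarrow0$$
splits as a sequence of right $S$-modules, and also as a sequence of left $S$-modules. So $\BB_R^r$ and $\BB_R^l$ have no $R$-torsion, and their reductions at $u=1$ are $E^r$ and $E^l$.

Over $K$, no arrow joins $I\times\CC^*$ and $I\times u\CC^*$. By lemma \ref{loc}, the character of $\BB_R^r\otimes K$ is the product of $\chi(\psi)$ and the translate of $\chi(\psi')$ by $u$. Thus the elements of $\Lambda_\alpha\otimes R$ act on $(\BB_R^r)_\alpha\otimes K$ with eigenvalues in $R$. So $\Lambda_\alpha\otimes R$ acts through a finite $R$-algebra. As $(\BB^r_R)_\alpha$ is finitely generated over $\Lambda_\alpha\otimes R$, it is a free $R$-module of finite rank. Specializing characteristic polynomials at $u=1$ gives $\ch E^r=\chi(\psi)\chi(\psi')$.

With (\ref{left}) over $K$, the same argument gives $\overline{\ch E^l}=\chi(\bar\psi)\chi(\bar\psi')$. Now apply lemma \ref{jh}. \qed

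\section{Strings and Kirillov-Reshetikhin modules}\label{str}

In sections \ref{str} and \ref{fin} we assume (\ref{D}). The aim of this section is an inequality for Kirillov-Reshetikhin modules, analogous to Casselman's criterion for tempered representations.

\subsection{Statement}
Fix a group morphism $\nu:\CC^*\to\RR$ with $\nu(q)=1$. It exists because $q$ has infinite order and $\RR$ is divisible. Put $\tau(v)=\sum\nu(a)v(i,a)$, so that $\tau(\bar v)=-\tau(v)$.

We write $(i,n)$ for the vertex $(i,q^n)$, and call $n\in\ZZ$ its position. A string of color $i$ is a nonempty set
$$\sigma=[a,b]=\{(i,a),(i,a+2r_i),\dots,(i,b)\}.$$
It is an induced path of $\Gamma$ from $(i,b)$ to $(i,a)$. Its center is $c(\sigma)=(a+b)/2\in\ZZ$. Put $\psi_\sigma=\prod_{(i,n)\in\sigma}Y_{i,q^{n-r_i}}$. It has a single pole, at $(i,b)$, and a single zero, at $(i,a-2r_i)$. The module $L(\psi_\sigma)$ is a Kirillov-Reshetikhin module. We write $\chi(\sigma)=\chi(\psi_\sigma)$ and $\chi(\emptyset)=1$.

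\begin{thm}\label{center}
If $y^v$ occurs in $\chi(\sigma)$, then $\tau(v)\geq c(\sigma)|v|$. Equality is possible only for $v=0$ and $v=\sigma$.
\end{thm}

\subsection{Technical lemmas}
The first lemma provides wheel conditions along pairs of strings. For symmetric $C$, conditions of this kind were found by Negu\c{t} \cite{Ne1}.

\begin{lem}\label{wheel}
Let $\sigma,\sigma'$ be strings of adjacent colors $i,j$ with $c(\sigma)\geq c(\sigma')$. There is an injection from the arrows $\sigma\to\sigma'$ to the arrows $\sigma'\to\sigma$ such that each arrow and its image lie on an oriented cycle whose other arrows are inside $\sigma$ or inside $\sigma'$.
\end{lem}

\begin{proof}
We identify strings with their sets of positions. We may suppose that there is an arrow $\sigma\to\sigma'$. Let $Z$ be the class modulo $2\ell$ of its source. Put $U=\sigma\cap Z$ and $U'=\sigma'\cap(Z+\beta)$. These are nonempty progressions of step $2\ell$. As $2\beta\in2\ell\ZZ$, the sources of the arrows $\sigma\to\sigma'$ form the set $V=U\cap(U'-\beta)$, and the targets of the arrows $\sigma'\to\sigma$ form the set $V'=U\cap(U'+\beta)$.

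The centers of $U$ and $U'$ satisfy $|c(U)-c(\sigma)|\leq\ell-r_i$ and $|c(U')-c(\sigma')|\leq\ell-r_j$. By (\ref{lcm}),
$$\delta=c(U)-c(U')\geq r_i+r_j-2\ell>-\ell .$$
But $\delta\in\ell\ZZ$, so $\delta\geq0$. The overlap of two intervals of given lengths is a nonincreasing function of the distance between their centers. Since $|\delta-\beta|\leq\delta+\beta$, we get $|V'|\geq|V|$.

Let $h=\min V'-\min V$. Then $0\leq h\leq2\beta$ and $V+h\subset V'$. For $n\in V$, the required cycle goes from $(i,n)$ to $(j,n+\beta)$, along $\sigma'$ to $(j,n+h-\beta)$, then to $(i,n+h)$, and along $\sigma$ back to $(i,n)$.
\end{proof}

In the notation of section \ref{locsec}, let
$$\HH_v=\Big(\sum_<R_v\prod_{a<b}\kappa(a,b)\Big)^{\Sg_v}.$$
Then $\HH=\bigoplus_v\HH_v$ is an algebra for the shuffle product $\star$ with kernel $\kappa(a,b)$, where $a$ belongs to the left factor and $b$ to the right one. It is the spherical part of the cohomological Hall algebra \cite{KS} of $\Gamma$. For a string $\sigma$ we have $\HH_\sigma=R_\sigma$, as one sees by ordering $\sigma$ by increasing position. Let $t_\sigma$ be one of its variables.

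\begin{prop}\label{pbw}
Let $\prec$ be any total order on strings such that $c(\sigma)<c(\sigma')$ implies $\sigma\prec\sigma'$. For $v$ supported on $I\times q^{\ZZ}$, the space $\HH_v$ is spanned by the products
\begin{equation}\label{ordered}
t_{\sigma_1}^{k_1}\star\cdots\star t_{\sigma_m}^{k_m},\qquad\sigma_1\succeq\cdots\succeq\sigma_m,\quad \sigma_1+\cdots+\sigma_m=v,\quad k_s\geq0 .
\end{equation}
\end{prop}

\begin{proof}
We use the method of specializations of \cite{FO}. (For a single color, compare \cite{Ri}.) Consider the finitely many decompositions $\bm=(\sigma_1\succeq\cdots\succeq\sigma_m)$ of $v$ into strings. Order them totally as follows: $\bn>\bm$ if the $\prec$-smallest string whose multiplicities differ has smaller multiplicity in $\bn$.

Given $\bm$, partition $\Omega$ into rows lying bijectively over the $\sigma_s$. Let $\rho_\bm$ be the map which sets all variables of row $s$ equal to $u_s$. Let $W_\bm$ be the group of permutations of equal strings of $\bm$. Put
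$$d(\sigma,\sigma')=\#\{\text{arrows }\sigma\to\sigma'\}-|\sigma\cap\sigma'|,\qquad
\Delta_\bm=\prod_{s<s',\ \sigma_s\neq\sigma_{s'}}(u_{s'}-u_s)^{d(\sigma_s,\sigma_{s'})}.$$
Note that $\Delta_\bm$ is $W_\bm$-invariant.

\smallskip
\emph{Step 1. The products (\ref{ordered}) of type $\bm$ are killed by $\rho_\bn$ for $\bn>\bm$, and their images under $\rho_\bm$ span $\Delta_\bm\CC[u_1,\dots,u_m]^{W_\bm}$.}

Let $\bn\geq\bm$. A term of the product distributes $\Omega$ into blocks $1,\dots,m$, where block $s$ lies bijectively over $\sigma_s$. No denominator vanishes under $\rho_\bn$. The term is killed unless the block number weakly decreases along the arrows of each row of $\bn$. In that case, block $m$ meets each row in an upper end segment, possibly empty, and these segments partition $\sigma_m$.

The row containing the lowest of these segments has center $\leq c(\sigma_m)$, with equality only if block $m$ is exactly this row. As $\bn\geq\bm$, no string of $\bn$ is $\prec\sigma_m$. So block $m$ is a row. Remove it and repeat. We find that $\bn=\bm$ and that the blocks are the rows, up to $W_\bm$.

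Since $d(\sigma,\sigma)=-1$, the image of (\ref{ordered}) under $\rho_\bm$ is $\Delta_\bm$ times the $W_\bm$-symmetrization of
$$\prod_su_s^{k_s}\prod_{s<s',\ \sigma_s=\sigma_{s'}}(u_{s'}-u_s)^{-1}.$$
By the bialternant formula for Schur polynomials, these symmetrizations span the invariant polynomials.

\smallskip
\emph{Step 2. $\Delta_\bm$ is a polynomial. If $F\in\HH_v$ is killed by all $\rho_\bn$ with $\bn>\bm$, then $\Delta_\bm$ divides the polynomial $\rho_\bm(F)$.}

We treat each pair $\sigma_s=[a,b]\succ\sigma_{s'}=[a',b']$ separately. Write $d=d(\sigma_s,\sigma_{s'})$. For distinct nonadjacent colors, $d=0$.

If both strings have color $i$, then $d=\mathbf 1(a-2r_i\in\sigma_{s'})-\mathbf 1(b\in\sigma_{s'})$. The value $-1$ would give $a'\geq a$ and $b'\geq b$, contrary to $\sigma_s\succ\sigma_{s'}$. If $d=1$, then $a'\leq a-2r_i\leq b'<b$. Replace the two strings by their union and, if it is nonempty, their intersection. These have centers $>c(\sigma_{s'})$, so we obtain a decomposition $\bn>\bm$. The restriction of $\rho_\bm(F)$ to $u_s=u_{s'}$ is a specialization of $\rho_\bn(F)=0$.

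Suppose that the colors are adjacent. Write $F$ as a sum of terms $P\prod_{a<b}\kappa(a,b)$ with $P\in R_v$. In a term not killed by $\rho_\bm$, all arrows inside the rows are descending for $<$. Every oriented cycle has an ascending arrow. So by lemma \ref{wheel}, at least $d$ arrows between rows $s$ and $s'$ are ascending. The term has no denominator $u_{s'}-u_s$, so it vanishes to order at least $d$ along $u_s=u_{s'}$.

\smallskip
\emph{Step 3.} Let $F\in\HH_v$, and let $\bm$ be the largest decomposition with $\rho_\bm(F)\neq0$. The polynomial $\rho_\bm(F)$ is $W_\bm$-invariant. By steps 1 and 2, we can subtract products of type $\bm$ from $F$ so that all $\rho_\bn$ with $\bn\geq\bm$ vanish on the result. Repeating, we reach an element killed by every $\rho_\bm$. It is zero, because $\rho_\bm$ is injective when all strings of $\bm$ are singletons.
\end{proof}

\subsection{Proof of theorem \ref{center}}
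Take $\psi=\psi_\sigma$, and let $i$ be the color of $\sigma$. The space $V=\bigoplus_v(\JJ_v/\JJ'_v)^{\Sg_v}$ has character $\chi(\sigma)$. It is a left $\HH$-module for $F\cdot b=(F\prod t_a^{o(a)})\star b$, and it is generated by $1$. Choose $\prec$ so that $\sigma$ is the largest string of center $c(\sigma)$.

Let $v\neq0$ with $V_v\neq0$. By lemma \ref{loc} ii), $v$ is supported on $I\times q^\ZZ$. Some product (\ref{ordered}) does not kill $1$, so $V_{\sigma_m}\neq0$. By lemma \ref{loc} ii) again, $\sigma_m$ and $\sigma$ have the same upper end. By integrability, $L(\psi_\sigma)_{k\alpha_i}=0$ for $k>|\sigma|$, so $\sigma_m\subset\sigma$. Therefore $c(\sigma_s)\geq c(\sigma_m)\geq c(\sigma)$ for all $s$, and
$$\tau(v)=\sum_sc(\sigma_s)|\sigma_s|\geq c(\sigma)|v|.$$
In case of equality, all the centers are $c(\sigma)$ and $\sigma_m=\sigma$. By the choice of $\prec$, all $\sigma_s$ equal $\sigma$. Then $m=1$, again by integrability. \qed

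\section{$T$-system and finiteness}\label{fin}

We now combine theorems \ref{mirror} and \ref{center}.

\subsection{Products of Kirillov-Reshetikhin modules}

\begin{lem}\label{squeeze}
Let $\sigma_1,\dots,\sigma_k$ be strings of colors $i_1,\dots,i_k$. If $v\neq0$ and $N^v(\psi_{\sigma_1},\dots,\psi_{\sigma_k})\neq0$, then
$$\min_sc(\sigma_s)\leq\tau(v)/|v|\leq\max_s(c(\sigma_s)-2r_{i_s}).$$
In particular, if there is $c$ such that $c<c(\sigma_s)<c+2r_{i_s}$ for all $s$, then $\prod_s\chi(\sigma_s)=\chi(\prod_s\psi_{\sigma_s})$.
\end{lem}

\begin{proof}
For $\sigma$ of color $i$ we have $\overline{\psi_\sigma}=\psi_{\sigma^*}$, where $\sigma^*$ is a string of center $2r_i-c(\sigma)$. By theorem \ref{mirror}, $y^v$ occurs in $\prod\chi(\sigma_s)$ and $y^{\bar v}$ occurs in $\prod\chi(\sigma_s^*)$. Apply theorem \ref{center} to both products.
\end{proof}

Let $\sigma$ be a string of color $i$, and let $\sigma^+$ be its translate by $2r_i$. We define a finite family of strings $\Sigma(\sigma)$. For each $j$ adjacent to $i$, put $g=\beta/\ell$ and split $\sigma$ according to position modulo $2\ell$. A part with $k$ elements and mean position $c'$ contributes $\min(k,g)$ strings of color $j$. They all have center $c'+r_j$, and their cardinalities are
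$$(k+g-1-2s)\,\ell/r_j,\qquad0\leq s<\min(k,g).$$
By (\ref{lcm}) we have $|c'-c(\sigma)|\leq\ell-r_i<r_j$. So every $\sigma'\in\Sigma(\sigma)$ of color $j$ satisfies
\begin{equation}\label{window}
c(\sigma)<c(\sigma')<c(\sigma)+2r_j .
\end{equation}

\begin{thm}\label{tsys}
Under (\ref{D}), every string $\sigma$ satisfies the $T$-system
$$\chi(\sigma)\chi(\sigma^+)=\chi(\sigma\cup\sigma^+)\chi(\sigma\cap\sigma^+)+y^\sigma\prod_{\sigma'\in\Sigma(\sigma)}\chi(\sigma').$$
Each of the two products of characters on the right is the character of a simple module.
\end{thm}

\begin{proof}
Put $\psi=\psi_\sigma\psi_{\sigma^+}$. If $N^v(\psi_\sigma,\psi_{\sigma^+})\neq0$, lemma \ref{squeeze} gives $\tau(v)=c(\sigma)|v|$. As $y^v$ occurs in $\chi(\sigma)\chi(\sigma^+)$, theorem \ref{center} forces $v=0$ or $v=\sigma$. It also shows that the coefficient of $y^\sigma$ in this product is $\dim L(\psi_\sigma)_\sigma$. By lemma \ref{path} this coefficient is $1$, whereas $L(\psi)_\sigma=0$. Hence
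$$\chi(\sigma)\chi(\sigma^+)=\chi(\psi)+y^\sigma\chi(\psi A^{-\sigma}).$$

We have $\psi=\psi_{\sigma\cup\sigma^+}\psi_{\sigma\cap\sigma^+}$, and these strings, when nonempty, have center $c(\sigma)+r_i$. So lemma \ref{squeeze} factors the first term.

The $i$-th entry of $\psi A^{-\sigma}$ is $1$. For $j$ adjacent to $i$, each position $n$ of $\sigma$ contributes to the $j$-th entry a pole at $n+\beta$ and a zero at $n-\beta$. Record a pole at $n$ as $T^n$ and a zero as $-T^n$. A part of $\sigma$ as above then contributes
$$T^{c'}\,\frac{T^{k\ell}-T^{-k\ell}}{T^\ell-T^{-\ell}}\,(T^{g\ell}-T^{-g\ell})=\sum_{0\leq s<\min(k,g)}\big(T^{c'+(k+g-1-2s)\ell}-T^{c'-(k+g-1-2s)\ell}\big).$$
So $\psi A^{-\sigma}=\prod_{\sigma'\in\Sigma(\sigma)}\psi_{\sigma'}$. By (\ref{window}), lemma \ref{squeeze} factors the second term.
\end{proof}

\subsection{Finiteness of the fusion product}
For $c\in\RR$ put
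$$\Phi_c(\psi)=\sup\{c|v|-\tau(v)\ :\ y^v\text{ occurs in }\chi(\psi)\}\in[0,+\infty].$$

\begin{prop}\label{growth}
For dominant $\psi$ and all $c\in\RR$, $\Phi_c(\psi)$ is finite.
\end{prop}

\begin{proof}
First let $\psi=\psi_\sigma$. If $c(\sigma)\geq c$, then $\Phi_c(\psi_\sigma)=0$ by theorem \ref{center}. In general, every term of $\chi(\sigma)$ occurs in $\chi(\sigma)\chi(\sigma^+)$. So theorem \ref{tsys} bounds $\Phi_c(\psi_\sigma)$ by the larger of
$$\Phi_c(\psi_{\sigma\cup\sigma^+})+\Phi_c(\psi_{\sigma\cap\sigma^+})\qquad\text{and}\qquad(c-c(\sigma))|\sigma|+\sum_{\sigma'\in\Sigma(\sigma)}\Phi_c(\psi_{\sigma'}).$$
Here $\Phi_c$ is applied only to $1$ or to strings of center at least $c(\sigma)+1$. Descending induction on the integer $c(\sigma)$ proves finiteness for all strings.

By lemma \ref{loc} i), $\chi(Y_{i,a})$ is a translate of the character of a one-element string. Translation changes $\tau(v)$ by a constant multiple of $|v|$. So all $\Phi_c(Y_{i,a})$ are finite. Finally, positivity in (\ref{defN}) gives $\Phi_c(\psi\psi')\leq\Phi_c(\psi)+\Phi_c(\psi')$.
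\end{proof}

\begin{thm}\label{finite}
Suppose that $C$ satisfies (\ref{D}). For dominant $\psi,\psi'$, the fusion product $L(\lambda,\psi)*L(\lambda',\psi')$ is a finite sum of simple integrable modules.
\end{thm}

\begin{proof}
Let $N^v(\psi,\psi')\neq0$. By theorem \ref{mirror},
$$|v|-\tau(v)\leq\Phi_1(\psi)+\Phi_1(\psi'),\qquad|v|+\tau(v)\leq\Phi_1(\bar\psi)+\Phi_1(\bar\psi').$$
The four monomials are dominant. Adding the two inequalities bounds $|v|$, by proposition \ref{growth}. Only finitely many $N^v$ of a given height are nonzero.
\end{proof}

\begin{cor}
Under (\ref{D}), the finite $\ZZ$-linear combinations of simple integrable highest weight modules form a ring for $*$. If $V,W$ are integrable modules of finite length in category $\mathcal O$, then every module with $q$-character $\chi_q(V)\chi_q(W)$ has finite length.
\end{cor}

\begin{proof}
The first point is theorem \ref{finite}. For the second, every nonzero subquotient contributes at least one simple character to the finite decomposition of $\chi_q(V)\chi_q(W)$. This bounds the length of any chain of submodules.
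\end{proof}

This applies in particular to the fusion modules of \cite{H2} and to the tensor products of \cite{Ne3}, formed from simple integrable modules.

\section{Optimality and example}\label{cex}

\subsection{Products of infinite length}

\begin{thm}\label{infinite}
Let $m,m'$ be positive integers, neither of which divides the other. There is a symmetrizable $C$ with $\{C_{i,j},C_{j,i}\}=\{-m,-m'\}$ for all adjacent $i,j$, and two fundamental modules of $\Uq$, whose fusion product contains infinitely many distinct simple modules.
\end{thm}

We use the following criterion, valid for any symmetrizable $C$.

\begin{lem}\label{crit}
Let $\psi,\psi'$ be of the form $Y_{i,a}$, $Y_{j,b}$. Let $v$ be an induced path from the pole $x$ of $\psi$ to the zero $x'$ of $\psi'$, which contains neither the zero of $\psi$ nor the pole of $\psi'$. Then $N^v(\psi,\psi')=1$.
\end{lem}

\begin{proof}
Let $v'\subset v$. By lemma \ref{loc} ii), the coefficient of $y^{v'}$ in $\chi(\psi)\chi(\psi')$ is $\dim L(\psi)_{v'}$. We compare it with $\dim L(\psi\psi')_{v'}$. If $x'\notin v'$, the two are equal by lemma \ref{loc} i). If $x'\in v'$ and $v'\neq v$, both vanish by lemma \ref{loc} ii). If $v'=v$, they are $1$ and $0$ by lemma \ref{path}. So (\ref{defN}) gives $N^{v'}=0$ for $\emptyset\neq v'\subsetneq v$, and $N^v=1$.
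\end{proof}

\begin{proof}[Proof of theorem \ref{infinite}]
Write $m=gp$ and $m'=gp'$ with $p,p'\geq2$ coprime. Put
$$\ell=pp',\qquad\beta=g\ell,\qquad F=\ell-p-p'\geq1,\qquad N=2\beta+1 .$$
Take a cycle with nodes $0,\dots,2N-1$, and attach a tail $0-s_1-s_2-s_3$. Put $r_i=p$ at the even nodes of the cycle and at $s_2$, and $r_i=p'$ at the other nodes. Put $B_{i,j}=-\beta$ on each edge. The resulting matrix $C$ has the required entries. Every arrow of $\Gamma$ changes the position by at most $\beta$.

We construct arbitrarily long induced paths with fixed ends. They wind around the cycle while their position decreases, and then climb back along the tail.

For $k\geq0$ define a string $\sigma_k=[a_k,b_k]$ of color $k\bmod 2N$ by
$$a_0=0,\qquad b_{k+1}=a_k+\beta,\qquad b_k-a_k=\begin{cases}2\ell-2p&\text{for $k$ even},\\2\beta-2p'&\text{for $k$ odd}.\end{cases}$$
Then $a_{k+2}=a_k-2F$. So $\sigma_{k+2N}$ is the translate of $\sigma_k$ by $-D$, where $D=2NF>4\beta$.

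The only arrow $\sigma_k\to\sigma_{k+1}$ goes from $a_k$ to $b_{k+1}$. Suppose that an arrow goes from $b_{k+1}-h'\in\sigma_{k+1}$ to $a_k+h\in\sigma_k$. Then $h+h'=2\beta$. One of $h,h'$ is a multiple of $2p$ and the other is a multiple of $2p'$, so both are multiples of $2\ell$. The one belonging to the string of even index is less than $2\ell$, hence zero. The other is less than $2\beta$, a contradiction. So there is no arrow $\sigma_{k+1}\to\sigma_k$.

The positions of $\sigma_k\cup\sigma_{k+1}$ lie in an interval of length $3\beta$. So two of our strings which have equal or adjacent colors, and are neither equal nor consecutive, are at distance at least $D-3\beta>\beta$. No arrow joins them.

Let $M$ be a positive multiple of $\beta$. Define the path $v_M$ as follows. It starts at $(0,0)$, the lower end of $\sigma_0$. It runs through $\sigma_1,\dots,\sigma_{2NM}$ and arrives at $(0,-MD)$. It then continues with
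$$(s_1,-MD+\beta),\ (s_2,-MD+2\beta),\ (s_3,-MD+3\beta),\ (s_2,-MD+4\beta),\ \dots,\ (s_3,3\beta),$$
alternating between $s_2$ and $s_3$. This is possible because $2\beta$ divides $MD$. The tail creates no extra arrow: the vertex $(0,-MD+2\beta)$ is not on the path, and tail vertices of the same color are at distance at least $2\beta$. So $v_M$ is induced.

Take $\psi=Y_{0,q^{-p}}$ and $\psi'=Y_{s_3,q^{3\beta+p'}}$. The path goes from the pole of $\psi$ to the zero of $\psi'$. It contains neither $(0,-2p)$ nor $(s_3,3\beta+2p')$. By lemma \ref{crit}, $N^{v_M}(\psi,\psi')=1$ for all $M$. The heights $|v_M|$ are unbounded, and all terms of (\ref{star}) are nonnegative. So infinitely many distinct simple modules occur.
\end{proof}

\subsection{Example}\label{ex}
Let $C$ be symmetric, with all $r_i=1$. Let $W^{(i)}_k(n)$ be the simple module of highest monomial $Y_{i,q^{n-k+1}}Y_{i,q^{n-k+3}}\cdots Y_{i,q^{n+k-1}}$. If we omit the shifts of weights, theorem \ref{tsys} reads
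$$W^{(i)}_k(n-1)*W^{(i)}_k(n+1)=W^{(i)}_{k+1}(n)*W^{(i)}_{k-1}(n)+\prod_{j\neq i}\ \prod_{0\leq s<\min(k,-C_{i,j})}W^{(j)}_{k-C_{i,j}-1-2s}(n),$$
where the products are fusion products. In type $A_1^{(1)}$, with nodes $1,2$, we get a product of length two:
$$L(Y_{1,q^{-1}})*L(Y_{1,q})=L(Y_{1,q^{-1}}Y_{1,q})+L(Y_{2,q^{-1}}Y_{2,q}).$$

Nevertheless its $q$-character has infinitely many dominant monomials. Indeed, the paths $(1,0)\to(2,2)\to(1,4)\to\cdots$ and $(1,2)\to(2,4)\to(1,6)\to\cdots$ are induced. By lemma \ref{path}, their initial segments occur in $\chi(Y_{1,q^{-1}})$ and $\chi(Y_{1,q})$ respectively. Take $h+1$ vertices of the first path and $h$ of the second. Since $A_{1,a}A_{2,a}=1$ in $\MM$, we obtain the dominant monomial $Y_{2,q^{-1}}Y_{2,q}$ at depth $\alpha_1+h(\alpha_1+\alpha_2)$, for every $h\geq0$.

\end{document}
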